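\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fF}{\mathfrak F}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\par}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Global well-posedness of higher dispersion KdV on the half-line]{Sharp global well-posedness of higher dispersion KdV equations on the half-line}
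\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Korteweg--de Vries equation with dispersion of order $2j+1\ge5$ is shown to be globally well-posed on the half-line for initial data of any size in $H^s$, $-j\le s<\frac12$, and boundary data of exactly the regularity suggested by the linear equation. The solution depends analytically on the data, and the exponent $-j$ cannot be lowered. In particular, the Kawahara equation is globally well-posed in $H^{-2}(0,\infty)$. These equations are not integrable, and no conservation law is available at this regularity. The a priori bound comes from an almost conservation law in which frequencies are truncated in time and the space variable serves as the evolution variable. A virial inequality limits the energy that rough boundary data can supply.
\end{abstract}

\maketitle

\section{Introduction and Results}

This paper concerns the long time solvability of the initial-boundary value problem (ibvp)
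\begin{subequations}\label{ibvp}
\begin{align}
&\cL u+uu_x=0,\qquad \cL\doteq\p_t+(-1)^{j+1}\p_x^m, && x>0,\ 0<t<T,\\
&u(x,0)=u_0(x), && x>0,\\
&\p_x^\ell u(0,t)=g_\ell(t),\quad \ell=0,\dots,j-1, && 0<t<T,
\end{align}
\end{subequations}
where $u$ is real, $m=2j+1$ and $j\ge2$. For $j=2$ this is the Kawahara equation. Himonas and Yan \cite{HY} solved \eqref{ibvp} for a short time when $u_0\in H^s(\rr^+)$ with $s>-j+\frac14$. Their theorem leaves two questions: how rough the data may be, and whether the solutions last. The second is the harder one. Below $L^2$ the energy is infinite, there is no integrable structure to replace it, and the boundary data keep feeding the solution. We answer both questions.

For $-j\le s<\frac12$ put $r=(s+j)/m\in[0,\frac12)$. The spaces of data and of solutions are
\begin{align*}
\mathcal D^s_T&\doteq H^s(\rr^+)\times\prod_{\ell=0}^{j-1}H^{r-\ell/m}(0,T),\\
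\cX^s_T&\doteq\big\{u\in C([0,T];H^s(\rr^+)):\ \p_x^\ell u\in C_b([0,\infty);H^{r-\ell/m}(0,T)),\ 0\le\ell<j\big\}.
\end{align*}
All temporal exponents lie in $(-\frac12,\frac12)$. Hence multiplication by the indicator of a time interval is bounded, and no compatibility condition arises. Functions in $\cX^s_T$ belong to $L^\infty_xL^2_t$, so $uu_x=\frac12\p_x(u^2)$ is a distribution. A \emph{solution} is an element of $\cX^s_T$ that satisfies the equation in distributions and attains the data.

\begin{theorem}[Global well-posedness on the half-line]\label{main}
Let $j\ge2$ and $-j\le s<\frac12$, and let $T>0$ be arbitrary. There is a real-analytic map $\Phi:\mathcal D^s_T\to\cX^s_T$ with $\Phi(0)=0$ such that $u=\Phi(u_0,g)$ solves \eqref{ibvp} for every $(u_0,g)\in\mathcal D^s_T$. Moreover:
\begin{enumerate}
\item[(a)] $\Phi$ is the only map with these properties, and the solutions for different $s$ and $T$ agree.
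\item[(b)] If $u'\in\cX^{-j}_T$ is a solution with the same data and $e^x(u'-u)\in L^\infty_xL^2_t$, then $u'=u$.
\item[(c)] If $u_0\in C_c^\infty(\rr^+)$, then $e^xu\in L^\infty_xL^2_t$.
\end{enumerate}
\end{theorem}

By (b) and (c), a test function $u_0$ and any $g$ give exactly one solution with $e^xu\in L^\infty_xL^2_t$, and $\Phi$ is the unique continuous extension of this solution map. No such extension exists below $H^{-j}$.

\begin{theorem}[Optimality]\label{sharp}
There are $u_{0,K}\in C_c^\infty(\rr^+)$ that tend to $0$ in $H^s(\rr^+)$ for every $s<-j$, while $\Phi(u_{0,K},0)$ does not tend to $0$ in $\mathcal D'(\rr^+\times(0,T))$.
\end{theorem}

The proof starts from the forced linear ibvp
\begin{equation}\label{lin}
\cL u=-\p_xF,\qquad u(x,0)=u_0(x),\qquad \p_x^\ell u(0,t)=g_\ell(t),
\end{equation}
whose solution we denote by $S[u_0,g;F]$. Let $\widehat u(x,p)=\int e^{-pt}u\,dt$ with $\re p>0$. The equation $i\xi^m=p$ has one root in each sector $(2k-1)\pi/m<\arg\xi<2k\pi/m$, $1\le k\le j$. These are the sectors of the Fokas formula in \cite{HY}. The other $j+1$ roots lie in the lower half-plane. Let $E_\ell(x)$ be the combination of the $j$ decaying exponentials $e^{i\xi x}$ with $E_\ell^{(k)}(0)=\delta_{k\ell}$ for $k<j$, and set
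\[
E(x)\doteq\frac1{2\pi}\int_\rr\frac{e^{i\xi x}\,d\xi}{p-i\xi^m},\qquad
G(x,x')\doteq E(x-x')-\sum_{\ell<j}E_\ell(x)E^{(\ell)}(-x').
\]
For $u_0=0$ the solution formula is
\begin{equation}\label{formula}
\widehat u(x,p)=\sum_{\ell<j}E_\ell(x)\widehat g_\ell(p)+\int_0^\infty\p_{x'}G(x,x')\widehat F(x',p)\,dx'.
\end{equation}

\begin{theorem}[Forced linear estimate]\label{linthm}
Let $1\le q\le2$ satisfy
\begin{equation}\label{adm}
r+\frac1q-\frac12<\frac{2j-1}m .
\end{equation}
For $(u_0,g)\in\mathcal D^s_T$ and $F\in L^1_xL^q_t$, problem \eqref{lin} has a solution satisfying
\[
\|S[u_0,g;F]\|_{\cX^s_T}\lesssim\|(u_0,g)\|_{\mathcal D^s_T}+\|F\|_{L^1_xL^q_t}.
\]
For any forcing, \eqref{lin} has at most one solution in $\cX^{-j}_T$.
\end{theorem}

Since $j\ge2$, the choice $r=0$, $q=1$ is allowed. The forcing must be integrable in $x$, so the slowly decaying part of $u_0$ needs separate treatment. Fix $\vartheta_0\in C_c^\infty(-1,T+1)$ with $\vartheta_0\ge0$ and $\vartheta_0=1$ on $[0,T]$. Fix also a smooth $\psi$ with $\psi=0$ for $t\le-2$ and $\psi=1$ for $t\ge-1$.

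\begin{theorem}[Small solutions on the line]\label{linethm}
For $\phi$ in a small ball about $0$ in $H^s(\rr)$ there is a solution $U$ of
\[
\cL U+\tfrac12\vartheta_0\p_x(U^2)=0\ \text{ on }\rr^2,\qquad U(\cdot,0)=\phi,
\]
such that $U\in C_b(\rr_t;H^s)$ and $\p_x^\ell(e^{-t}\psi U)\in C_b(\rr_x;H^{r-\ell/m}(\rr_t))$ for $\ell<j$. In these norms $U$ is analytic in $\phi$, and $U=0$ if $\phi=0$.
\end{theorem}

By density, every $u_0\in H^s(\rr^+)$ can be written as $\phi|_{\rr^+}+w_0$, with $\phi$ in this ball and $w_0\in C_c^\infty(\rr^+)$. For $0\le\sigma\le1$ let $U_\sigma$ be the solution with datum $\sigma\phi$, and let $h_\sigma$ have components $1_{(0,T)}(\sigma g_\ell-\p_x^\ell U_\sigma(0,\cdot))$. Then $U_\sigma+y$ solves \eqref{ibvp} with data $\sigma(u_0,g)$ if
\begin{equation}\label{inteq}
y=S\big[\sigma w_0,h_\sigma;\vartheta_0(U_\sigma y+\tfrac12y^2)\big].
\end{equation}
We solve this equation in $\cW\doteq\{y:e^xy\in C_b([0,\infty);L^2(0,T+1))\}$. The core of the paper is the following bound.

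\begin{theorem}[A priori estimate]\label{apriori}
There is $C=C(j,T,\vartheta_0,\phi,w_0,g)$ with the following property. If $\sigma_0\le1$ and $(y_\sigma)_{0\le\sigma\le\sigma_0}$ is a continuous family of solutions of \eqref{inteq} in $\cW$ with $y_0=0$, then $\|y_\sigma\|_\cW\le C$.
\end{theorem}

Three ideas enter its proof. First, we truncate frequencies in $t$ rather than in $x$, because this commutes with the boundary conditions. Second, we estimate the truncation error by a normal form in which $x$ is the evolution variable. This also shows that the flux of high frequencies across vertical lines is almost conserved, up to the boundary. Third, a large solution that stayed near $x=0$ could gain energy from rough boundary data very quickly. A virial inequality, which uses the sign of $u^2$, shows that it cannot stay there long enough.

The half-line theory of KdV at low regularity goes back to Colliander and Kenig \cite{CoK}, Bona, Sun and Zhang \cite{BSZ02,BSZ08}, Faminskii \cite{Fa} and Holmer \cite{Ho}; see also \cite{Ca} for the endpoint $s=-\frac34$. For the Kawahara equation, Cavalcante and Kwak \cite{CK} proved local well-posedness for $s>-\frac74$ and posed the case $s\le-\frac74$ as an open problem. For general $j$ the local threshold $-j+\frac14$ appears in \cite{FHY} on the line, in \cite{HY} for \eqref{ibvp}, and in the recent work \cite{GK} on Robin conditions. The global results on the half-line that we know of for $j\ge2$, such as \cite{KF,SF}, require at least $L^2$ initial data. On the line, Takamori Kato proved that the Kawahara equation is locally well-posed exactly for $s\ge-2$ \cite{Ka1}, and globally for $s\ge-\frac{38}{21}$ \cite{Ka2}, improving on \cite{CG}. Thus Theorem \ref{main} goes below the global range in the literature even for the line. Its natural counterpart is the theorem of Killip and Vi\c san \cite{KV} for KdV in $H^{-1}(\rr)$, which rests on integrability. We do not treat $j=1$ or large data on the whole line, and we do not claim uniqueness in all of $\cX^{-j}_T$.

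Several of our tools adapt known ones. Almost conservation laws with correction terms are due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, and normal forms for dispersive equations to Shatah \cite{Sh}. Monotone and exponential weights come from Tosio Kato \cite{To} and were used on the half-line in \cite{BSZ08}. Formula \eqref{formula} is the Laplace transform representation of \cite{BSZ02}. The virial argument follows Mu\~noz and Ponce \cite{MP} and M\'endez, Mu\~noz, Poblete and Pozo \cite{MMPP}. The high-high to low interaction behind Theorem \ref{sharp} is the one used in \cite{Ka1,Mo}.

Sections \ref{s:lin} and \ref{s:line} prove Theorems \ref{linthm} and \ref{linethm}. Section \ref{s:red} reduces Theorem \ref{apriori} to a bootstrap for a problem with zero boundary data. Section \ref{s:tri} contains the trilinear estimate, and Section \ref{s:apr} closes the bootstrap. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{s:gwp}.

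\section{Proof of forced linear ibvp estimates}\label{s:lin}

Put $c_0=\sin(\pi/m)$. Residues and the inversion of a Vandermonde matrix give, for $x\ne0$,
\begin{equation}\label{Ebound}
|E^{(k)}(x)|\lesssim|p|^{\frac{k-2j}m}e^{-c_0|p|^{1/m}x_+},\qquad
|E_\ell^{(k)}(x)|\lesssim|p|^{\frac{k-\ell}m}e^{-c_0|p|^{1/m}x}\quad(x>0).
\end{equation}
The derivatives of $E$ of order less than $2j$ are continuous. Thus $G$ is the Green function of $p+(-1)^{j+1}\p_x^m$ with zero boundary values, $G(x,0)=0$, and
\[
|\p_x^k\p_{x'}G(x,x')|\lesssim|p|^{\frac{k+1-2j}m}e^{-c_0|p|^{1/m}(x-x')_+},\qquad k<j.
\]
The kernels are holomorphic for $\re p>0$. So \eqref{formula} is causal and may be inverted on any line $\re p=\gamma\ge1$. By the Plancherel, Hausdorff--Young and H\"older inequalities and \eqref{adm},
\begin{align}
\|e^{-\gamma t}S[0,0;F](x)\|_{L^2_t}&\lesssim\gamma^{-\frac{2j-3}{2m}}\int_0^\infty e^{-c_0\gamma^{1/m}(x-x')_+}\|e^{-\gamma t}F(x')\|_{L^1_t}\,dx',\label{L1}\\
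\|e^{-\gamma t}\p_x^\ell S[0,0;F](x)\|_{H_t^{r-\ell/m}}&\lesssim\int_0^\infty e^{-c_0\gamma^{1/m}(x-x')_+}\|e^{-\gamma t}F(x')\|_{L^q_t}\,dx',\label{L2}\\
\|e^{-\gamma t}\p_x^\ell S[0,g;0](x)\|_{H_t^{r-\ell/m}}&\lesssim e^{-c_0\gamma^{1/m}x}\sum_{k<j}\|e^{-\gamma t}g_k\|_{H^{r-k/m}},\label{L3}\\
x\|e^{-t}\p_xS[0,g;0](x)\|_{L^2_t}&\lesssim e^{-c_0x/2}\sum_{k<j}\|e^{-t}g_k\|_{H^{-k/m}}.\label{L4}
\end{align}
The constant in \eqref{L1} is independent of $\gamma$. Those in \eqref{L2} and \eqref{L3} grow at most polynomially in $\gamma$. Dominated convergence gives continuity in $x$. For $w_0\in C_c^\infty(\rr^+)$ we have
\begin{equation}\label{test}
S[w_0,g;0]=w_0+S[0,g;(-1)^{j+1}w_0^{(2j)}],\qquad t>0.
\end{equation}
Here $\widehat F=O(1/|p|)$ has compact support in $x$. Hence $S[w_0,0;0]$ obeys the decay estimates \eqref{L3} and \eqref{L4} outside the support of $w_0$, and the same norms are bounded on that support.

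Let $W(t)$ be the free group on the line, with symbol $e^{it\xi^m}$. We use the smoothing estimate (see \cite{KPV} and \cite[Theorem 3.1]{HY})
\begin{equation}\label{kato}
\sup_x\|\chi(t)\p_x^\ell W(t)\phi\|_{H_t^{(s+j-\ell)/m}}\lesssim\|\phi\|_{H^s},\qquad s\in\rr,\quad \ell<j,\quad\chi\in C_c^\infty(\rr).
\end{equation}

\head{Proof of Theorem \ref{linthm}.}
By \eqref{kato}, subtracting the free evolution of an extension of $u_0$ reduces us to $u_0=0$. In view of \eqref{L2} and \eqref{L3}, existence only requires the bound in $C_tH^s$.

The function $e^{-t}S[0,g;0]$ is a sum of terms $\int e^{i\tau t+i\xi(p)x}c(\tau)\,d\tau$, where $p=1+i\tau$, $\im\xi(p)\ge c_0|p|^{1/m}$ and $|p|^rc\in L^2$. The square of the $L^2(\rr^+)$ norm of such a term is at most a multiple of
\[
\iint\frac{|c(\tau)||c(\tau')|}{|p|^{1/m}+|p'|^{1/m}}\,d\tau\,d\tau'\lesssim\big\||p|^{j/m}c\big\|_{L^2}^2,
\]
by Hilbert's inequality in the variable $|\tau|^{1/m}$. Differentiating once, or writing the term as a $j$-th derivative, gives the corresponding bounds in $H^1$ and $H^{-j}$. Interpolation gives the bound in $H^s$.

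Next, $S[0,0;F]$ is the whole-line Duhamel integral of $-\p_x(1_{x>0}F)$ minus $S[0,g;0]$, where $g$ consists of the traces of that integral. These traces are estimated as in \eqref{L2}. By Minkowski's inequality, the $H^s$ norm of the Duhamel integral is at most
\[
\int_0^\infty\Big\|\xi\langle\xi\rangle^s\int_0^te^{-i\xi^mt'}F(x',t')\,dt'\Big\|_{L^2_\xi}dx'.
\]
For $|\xi|\ge1$ the substitution $\tau=\xi^m$ produces the weight $|\tau|^{r+(1-2j)/m}$. So the Hausdorff--Young inequality and \eqref{adm} apply again. Continuity in $t$ follows by dominated convergence.

Finally, let $u\in\cX^{-j}_T$ have zero data and forcing. Let $\chi=1$ on $[0,T_1]$ and $\chi=0$ near $T$. The Laplace transform of $\chi u$ is bounded in $x$, so it equals $\int G\,\widehat{\chi'u}\,dx'$. Every root satisfies $|\im\xi|\gtrsim|p|^{-2j/m}\re p$, whence $\int|G|\,dx'\lesssim1/\re p$. The transform is therefore $O(e^{-T_1\re p})$ for $\re p\ge1$. By the Paley--Wiener theorem, $u=0$ for $t<T_1$. \done

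\medskip
We also need to solve the linear problem with a large rough potential. For $\lambda\ge1$ put
\[
\|y\|_{\lambda,\gamma}\doteq\sup_{x\ge0,\ t_0}e^{\lambda x}\|e^{-\gamma\lambda^mt}y(x)\|_{L^2(t_0,t_0+\lambda^{-m})}.
\]

\begin{lemma}\label{volterra}
For each $A$ there is $\gamma$, with $c_0(\gamma-1)^{1/m}\ge2$, such that the following holds. If $\|b\|_{L^2(Q)}\le A\lambda^{j-1}$ for every rectangle $Q$ with sides $\lambda^{-1}$ in $x$ and $\lambda^{-m}$ in $t$, then
\[
\|S[0,0;by]\|_{\lambda,\gamma}\le\tfrac12\|y\|_{\lambda,\gamma}.
\]
\end{lemma}

\head{Proof.}
By scaling we may take $\lambda=1$. Split $by$ into pieces supported in $k\le t\le k+1$, and apply \eqref{L1} with $\gamma-1$ in place of $\gamma$. Only $k\le t_0+1$ contribute on $(t_0,t_0+1)$. The $k$-th contribution to the norm is at most a multiple of
\[
\gamma^{-\frac{2j-3}{2m}}e^{k-t_0}\|y\|_{1,\gamma}\int_0^\infty e^{x-x'-2(x-x')_+}\|b(x')\|_{L^2(k,k+1)}\,dx'\lesssim\gamma^{-\frac{2j-3}{2m}}e^{k-t_0}A\|y\|_{1,\gamma}.
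\]
Sum over $k$ and take $\gamma$ large. \done

\section{Small solutions on the line -- Proof of Theorem \ref{linethm}}\label{s:line}

Let $J_0=[-2,T+2]$. For $Y$ with $n=\cL Y$ supported in $J_0$, put
\[
\|Y\|_{\cY^s}\doteq\|Y(0)\|_{H^s}+\|n\|_{L^1(J_0;H^s)}.
\]
Such a $Y$ is a superposition of free waves cut off in time, so it inherits their estimates. In this section $Y=\sum_{K\ge1}Y_K$ is the dyadic decomposition in $x$. We write $Y_{\rm hi}=Y-Y_1$ and $a_K=K^{-j}Y_K$. If $\|Y\|_{\cY^{-j}}\le1$, then on $J_0$
\begin{equation}\label{free}
\|a_K\|_{L^4_tL^\infty_x}\lesssim K^{-\frac{2j-1}4}\le K^{-\frac34},\qquad\|aa'\|_{L^2_{x,t}}\lesssim K^{-j}.
\end{equation}
In the second estimate, $a$ and $a'$ are such normalized pieces whose frequencies satisfy $\big||\xi|-|\xi'|\big|\gtrsim K$. The first estimate follows by $TT^*$ from the van der Corput bound $(|t|K^{m-2})^{-1/2}$, or from Bernstein's inequality if $K=1$. The second follows from the change of variables $(\xi,\xi')\mapsto(\xi+\xi',\xi^m+\xi'^m)$.

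\head{The normal form.}
Write $(\xi_1+\xi_2)^m-\xi_1^m-\xi_2^m=\xi_1\xi_2(\xi_1+\xi_2)\Delta(\xi_1,\xi_2)$. The only real zeros of $(1+x)^m-1-x^m$ are $0$ and $-1$, and they are simple. Hence the polynomial $\Delta$ is comparable to $(|\xi_1|+|\xi_2|)^{2j-2}$. Let $B(Y,Y')$ be the bilinear multiplier with symbol $(2\xi_1\xi_2\Delta)^{-1}$ applied to $Y_{\rm hi}$ and $Y'_{\rm hi}$, and write $B=B(Y,Y)$. Then $\cL B=2B(Y,n)-\frac12\p_x(Y_{\rm hi}^2)$. So $U=Y+\vartheta_0B$ solves our problem if $Y(0)+B(Y(0),Y(0))=\phi$ and
\begin{equation}\label{neq}
n+\vartheta_0'B+2\vartheta_0B(Y,n)+\tfrac12\vartheta_0\p_x\big(Y^2-Y_{\rm hi}^2+2\vartheta_0YB+\vartheta_0^2B^2\big)=0.
\end{equation}
We show that the nonlinear terms are bounded multilinear maps of $(Y(0),n)$ into $H^s$ and $L^1(J_0;H^s)$, respectively. The analytic inverse function theorem then gives $Y$. It suffices to bound the dyadic pieces summably for $s=-j$, since the extra $s+j$ derivatives can be put on the factor of highest frequency.

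For $K_2\le K_1$, the piece $B(Y_{K_1},Y_{K_2})$ is an average of products of translates of the form
\[
(K_2/K_1)^{j-1}a_{K_1}a_{K_2}.
\]
By Schur's test, $B$ maps $H^{-j}\times H^{-j}$ into $L^1\subset H^{-j}$. This handles the initial condition and $B(Y,n)$. By \eqref{free}, the pieces of $B$ are summable in $L^2_{x,t}\cap L^2_tL^\infty_x$. This handles $\vartheta_0'B$ and $\p_x(B^2)$. The term $\p_x(Y_1Y_K)$ has norm $O(K^{1-j})$ by \eqref{free}.

There remains $\p_x(YB)$, whose pieces are
\[
K_0^j(K_2/K_1)^{j-1}\p_x(a_{K_0}a_{K_1}a_{K_2}).
\]
We put two factors together in $L^2_{x,t}$ and the third in $L^2_tL^\infty_x$.
\begin{itemize}
\item If $K_0\gg K_1$, pair $K_0$ with $K_2$. The output frequency is $K_0$, and the bound is $K_0^{1-j}K_1^{-3/4}(K_2/K_1)^{j-1}$.
\item If $K_0\ll K_1$, pair $K_0$ with $K_1$. The bound is $(K_0/K_1)^jK_2^{-3/4}(K_2/K_1)^{j-1}$.
\item If $K_0\sim K_1\gg K_2$, pair $K_0$ with $K_2$. The bound is $K_1^{-3/4}(K_2/K_1)^{j-1}$.
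\item If all three are comparable to $K$, split the frequencies into boundedly many intervals of length $cK$, with $c$ small. If two of the absolute values are separated, pairing them gives $K^{-3/4}$. Otherwise the three absolute values agree within ten percent, so the output frequency is comparable to $K$. Two Strichartz estimates then give $K^{3/2-j}$.
\end{itemize}
All these bounds are summable.

\head{Time regularity.}
By \eqref{kato}, $e^{-t}\psi Y\in L^\infty_xH^r_t$. Use also $\|Y_K\|_{L^\infty}\lesssim K^{j+1/2}$ and the product rule in $H^r\cap L^\infty$. Then $\vartheta_0B(Y_{K_1},Y_{K_2})$ has norm $O(K_1^{3/2-j}K_2^{-1})$ in $L^\infty_xH^r_t$. Thus $e^{-t}\psi U\in L^\infty_xH^r_t$. It follows that $F=\frac12\vartheta_0U^2\in L^\infty_xL^q_t$ with $1/q=\max\{1-2r,\frac12\}$, and this $q$ satisfies \eqref{adm}.

Take the Laplace transform of the equation for $\psi U$ on $\re p=1$. Multiply by a cutoff equal to $1$ near a point $x_0$ and convolve with $E$. By \eqref{Ebound}, for $x$ near $x_0$ and $\ell<j$,
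\[
|\p_x^\ell\widehat{\psi U}(x,p)|\lesssim|p|^{\ell/m}\int_{|x'-x_0|<2}\Big(|\widehat{\psi U}|+|\widehat{\psi'U}|+|p|^{\frac{1-2j}m}|\widehat F|\Big)dx'.
\]
This gives the bounds on $\p_x^\ell U$, their continuity in $x$, and their analytic dependence on $\phi$. \done

\section{The reduced ibvp}\label{s:red}

Sections \ref{s:red}--\ref{s:apr} prove Theorem \ref{apriori}. Constants may depend on $j,T,\vartheta_0,\phi,w_0,g$, but not on $\sigma$ or on the large parameter $\lambda$ below. We drop the index $\sigma$.

Extend $y$ by zero to $t<0$ and by \eqref{inteq} to $t>T+1$. Let $Z'$ be given by the first term of \eqref{formula} with $g_\ell=\psi\p_x^\ell U(0,\cdot)$. Put
\[
v=e^{-t}\psi\,(U+y),\qquad Z=e^{-t}\big(S[\sigma w_0,h;0]+Z'\big),\qquad w=v-Z.
\]
Then $w$ has zero boundary values, and $\cL w+w+\frac12\p_x(e^t\vartheta_0v^2)=e^{-t}\psi'U$ on $\rr^+\times\rr$. By \eqref{L1}, $w$ depends continuously on $\sigma$ in $L^\infty_xL^2_t$.

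\head{Rescaling.}
Replace $v$ by $\lambda^{-2j}v(x/\lambda,t/\lambda^m)$, and likewise $w$ and $Z$. Put
\[
\Gamma=\lambda^m,\qquad\eta=\lambda^{\frac12-j},\qquad\vartheta(t)=e^{t/\Gamma}\vartheta_0(t/\Gamma).
\]
From now on, $\|\cdot\|$ denotes the norm of $L^2(\rr_t)$ at a fixed $x$. The \emph{reduced ibvp} is
\begin{equation}\label{red}
\cL w+\Gamma^{-1}w+\p_x\cN=f,\qquad\cN=\tfrac12\vartheta v^2,\qquad\p_x^\ell w(0,t)=0\quad(\ell<j).
\end{equation}
By Theorem \ref{linethm} and \eqref{L3}--\eqref{test},
\begin{equation}\label{Zf}
\|f(x)\|\lesssim\eta/\Gamma,\qquad\|Z(x)\|+x\|Z_x(x)\|\lesssim\eta e^{-cx/\lambda}.
\end{equation}
We write $f_1=f-\Gamma^{-1}w$.

Let $\delta=\frac1{25}$ and $\epsilon=\frac1{100j}$. Choose dyadic numbers $N\sim\lambda^{8/11}$ and $\mu_0\sim\lambda^\epsilon$. For all $j\ge2$,
\begin{equation}\label{param}
\eta N^j+\lambda^{3\epsilon}\Gamma N^{1-4j}+\lambda N^{2-2j}\lesssim\lambda^{-\delta},\qquad
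\lambda^\delta N^j+\lambda^{\frac12}N^{\frac32}\lesssim\Gamma^{\frac12},\qquad\mu_0^m\le N.
\end{equation}
Indeed, $\eta N^j\sim\lambda^{1/2-3j/11}$ and $\Gamma N^{1-4j}\sim\lambda^{(19-10j)/11}$, and the other inequalities have more room.

All frequency projections now act in $t$. Fix an even cutoff $\chi_*$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $K\ge1$ let $P_{\le K}$ have symbol $\chi_*(\tau/K^m)$. Let $P_K=P_{\le K}-P_{\le K/2}$ for $K\ge2$, $P_1=P_{\le1}$ and $P_{>K}=1-P_{\le K}$. We write $w_K$, $w_{\le K}$, $w_{>K}$ for the projections, and say that $w_K$ has frequency $K$. Set
\[
P=P_{\le N},\qquad\bar w=Pw,\qquad\kappa=\operatorname{sgn}(\tau)|\tau|^{1/m}.
\]
A term arising at frequency $K$ is \emph{negligible} if it is $O((\lambda K)^{-n})$ for every $n$. Such terms come from the Fourier tails of smooth weights and from factors $e^{-cK}$ with $K\ge\mu_0$. We omit them from inequalities.

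\head{The bootstrap.}
Let $L\sim\Gamma$ be the integer chosen in Lemma \ref{local}. The letters $I$ and $J$ denote unit intervals in $x$ and in $t$. We assume, for all $I\subset[0,L]$ and all $J$,
\begin{equation}\label{H}
\begin{gathered}
\sup_t\|\bar w(t)\|_{L^2(I)}\le1,\qquad\|\bar w\|_{L^2(J;H^j(I))}\le1,\qquad\|\bar w\|_{L^2(\rr;H^j(0,L))}\le\Gamma^{\frac12},\\
\sup_{x\le L}\|w_{>N}(x)\|\le N^{-j},\qquad\sup_{x\ge L}\|w(x)\|\le N^{-j}.
\end{gathered}
\end{equation}

\begin{proposition}\label{boot}
If $\lambda$ is large, then \eqref{H} implies the same five inequalities with the right-hand sides halved.
\end{proposition}

We assume \eqref{H} until the end of the proof of this proposition. Unless stated otherwise, norms in $x$ are taken over $[0,L]$. Immediate consequences of \eqref{H} are
\begin{equation}\label{crude}
\sup_{x\ge0}\|w(x)\|+\|w\|_{L^2_{x,t}}\lesssim\Gamma^{\frac12},\qquad
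\sup_{x\ge0}\|f_1(x)\|+\|f_1\|_{L^2_{x,t}}\lesssim\Gamma^{-\frac12},\qquad\|f_1\|_{L^1_xL^2_t}\lesssim1.
\end{equation}

We often use an elementary bound on derivatives. Let $Q$ be $P_K$ or $P_{\le K}$, let $X$ be an interval of length $1/K$, and let $q\in\{2,\infty\}$. For $k\le2j$,
\begin{equation}\label{landau}
K^{-k}\sup_X\|\p_x^kQw\|_{L^q_t}\lesssim\sup_X\big(\|Qw\|_{L^q_t}+K^{-2j}\|Q\cN\|_{L^q_t}+K^{-m}\|Qf_1\|_{L^q_t}\big).
\end{equation}
To see this, subtract from $Qw$ a $2j$-fold primitive of $(-1)^jQ\cN$. The difference has $m$-th derivative $(-1)^j(\p_tQw-Qf_1)$, and we interpolate between this derivative and the function. This regularity also justifies the integrations by parts below.

\begin{lemma}[Localization]\label{local}
One can choose $L\sim\Gamma$ so that, for $x\ge L/2$,
\[
\|w(x)\|\lesssim\eta,\qquad\|\p_x^k\bar w(x)\|\lesssim N^k\eta\quad(k\le j).
\]
\end{lemma}

\head{Proof.}
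By \eqref{H} and \eqref{Zf}, $v$ is bounded in $L^2$ on unit squares, whatever $L$ is. Return to the original variables. Then $b=\vartheta_0(U+\frac12y)$ satisfies the hypothesis of Lemma \ref{volterra} on $0<t<T+1$, with $A\lesssim1$. Equation \eqref{inteq} reads $y=S[\sigma w_0,h;0]+S[0,0;by]$. Its Neumann series converges in $\|\cdot\|_{\lambda,\gamma}$. The sum is $y$, because Lemma \ref{volterra} with $\lambda=1$ gives uniqueness in $\cW$. By \eqref{L3} and \eqref{test} we obtain
\begin{equation}\label{ydecay}
\|y(x)\|_{L^2(0,T+1)}\lesssim\exp(C_1\lambda^m-\lambda x),
\end{equation}
with $C_1\ge1$ independent of $L$. Together with the first bound in \eqref{crude}, this gives
\[
\|by(x)\|_{L^1_t}\lesssim\lambda^{4j}\min\{1,\exp(C_1\lambda^m-\lambda x)\}.
\]
Now \eqref{L1} with $\gamma=1$ shows that $\|e^{-t}y(x)\|\lesssim1$ for $x\ge2C_1\lambda^{2j}$. After rescaling, this is the first claim with $L=\lceil4C_1\Gamma\rceil$. The second follows from \eqref{landau}, since $\|P\cN\|\lesssim N^{m/2}\eta^2$ there. \done

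\medskip
With $K_\flat=\min\{K,N\}$, define the numbers
\[
\fb_K=K^{\frac m2}K_\flat^{\frac12-j},\qquad\fm_K=\lambda^\epsilon\Gamma^{\frac12}(K/K_\flat)^j(1+K/N^2)^{\frac12}.
\]
They will bound $v_{\le K}$ in $L^\infty$ and in $L^2_xL^\infty_t$. Note that $\fb_K=K$ for $K\le N$. By \eqref{param}, $\lambda^{1/2}\fb_K\lesssim\lambda^{-\epsilon}\fm_K$ and $K^j\lesssim\fm_K$.

\begin{lemma}[Size estimates]\label{size}
We have $\|P\cN\|_{L^2(J;L^1(I))}\lesssim1$. For $V\in\{v,w,Z\}$, $K\ge1$, $x\ge0$ and any $H\in L^2_t$,
\begin{gather}
\|V_{>K}\|_{L^2_{x,t}}\lesssim\Gamma^{\frac12}K_\flat^{-j},\qquad\|V_{>K}(x)\|_{L^2(J)}\lesssim K_\flat^{\frac12-j},\label{S1}\\
\|V_{\le K}(x)\|_{L^\infty_t}+K^{-1}\|\p_xw_{\le K}(x)\|_{L^\infty_t}\lesssim\fb_K,\qquad\|P_{\le K}(\vartheta V(x)H)\|\lesssim\fb_K\|H\|.\label{S2}
\end{gather}
For $K>\mu_0$,
\begin{equation}\label{S3}
\|\cN_K(x)\|\lesssim\fb_K\|v_{>K/4}(x)\|,\qquad\|P_K(\vartheta w^2)(x)\|\lesssim\fb_K\|w_{>K/4}(x)\|.
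\end{equation}
\end{lemma}

\head{Proof.}
Write $v=\bar w+v'$, so that $\|v'(x)\|\lesssim N^{-j}$ and $v^2=\bar w(\bar w+2v')+v'^2$. Use the first bound in \eqref{H} for the first term. For the second, use $\|P(\vartheta v'^2)\|\lesssim N^{m/2-2j}\le1$. We get
\[
\|P\cN\|_{L^2(J;L^1(I))}\lesssim1,\qquad\sum_I\|P\cN\|^2_{L^2(\rr;L^1(I))}\lesssim\Gamma,
\]
where the sum runs over a tiling of $[0,L]$.

Let $2\le K\le N$, and let $X$ have length $1/K$. There are $L^2$-normalized bump functions $\varphi_0,\dots,\varphi_{j-1}$ in $X$ such that
\[
\|w_K\|_{L^2(X)}\lesssim K^{-j}\|\p_x^jw_K\|_{L^2(X)}+\sum_k|\langle w_K,\varphi_k\rangle|.
\]
By \eqref{red},
\[
|\p_t\langle w_K,\varphi_k\rangle|\lesssim K^{j+1}\|\p_x^jw_K\|_{L^2(X)}+K^{\frac32}\|\cN_K\|_{L^1(X)}+\|P_Kf_1\|_{L^2(X)}.
\]
Invert $\p_t$, which gains $K^{-m}$, and sum the squares over $X$. Since $P_K$ factors through $P$, this gives $\|w_K\|_{L^2(I\times J)}\lesssim K^{-j}$ and $\|w_K\|_{L^2_{x,t}}\lesssim\Gamma^{1/2}K^{-j}$. Interpolating with the $H^j$ bound gives $\|w_K(x)\|_{L^2(J)}\lesssim K^{1/2-j}$. Summing in $K$ and using \eqref{H} and \eqref{Zf}, we obtain \eqref{S1}.

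The bound on $V_{\le K}$ follows from Bernstein's inequality on unit time intervals. In the same way $\|P_{\le K}\cN\|_{L^\infty_t}\lesssim\fb_K^2$, so \eqref{landau} bounds $\p_xw_{\le K}$. For the product estimate, put $V_{\le K}$ in $L^\infty$ and treat $V_{>K}H$ by
\[
\|P_{\le K}H'\|\lesssim K^{m/2}\Big(\sum_J\|H'\|_{L^1(J)}^2\Big)^{1/2}.
\]
Finally, $v^2=v_{\le K/4}^2+(v+v_{\le K/4})v_{>K/4}$, and $P_K(\vartheta v_{\le K/4}^2)$ is negligible. This and the same identity for $w$ give \eqref{S3}. \done

\head{Evolution in $x$.}
From now on a hat denotes the Fourier transform in $t$. For $|\tau|\ge1$ and each $m$-th root of unity $\zeta$, define the modes $\alpha_\zeta(x,\tau)$ by
\[
\p_x^k\widehat w=\sum_\zeta(i\kappa\zeta)^k\alpha_\zeta\quad(k<2j),\qquad
\p_x^{2j}\widehat w-(-1)^j\widehat\cN=\sum_\zeta(i\kappa\zeta)^{2j}\alpha_\zeta .
\]
Then \eqref{red} becomes the diagonal system
\begin{equation}\label{modes}
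\p_x\alpha_\zeta=i\kappa\zeta\,\alpha_\zeta+\frac{\zeta}{m\kappa^{2j}}\big(i\kappa\zeta\widehat\cN-\widehat f_1\big),\qquad\sum_\zeta\zeta^k\alpha_\zeta(0,\tau)=0\quad(k<j).
\end{equation}
The mode $\alpha_1$ oscillates in $x$. Of the others, $j$ grow and $j$ decay at a rate comparable to $|\kappa|$, and $\zeta$ and $\bar\zeta$ are of opposite types. By \eqref{landau}, the part of each mode at frequency $K$ is bounded in $L^\infty_xL^2_\tau$ by a power of $\lambda K$.

Let $\cA$ be the multiplier with symbol $i\kappa$, and put
\[
R_K\doteq\p_xw_K-\cA w_K.
\]
Its transform involves only the modes with $\zeta\ne1$. Integrate the decaying modes from $0$ and the growing modes from $L$. For $K>\mu_0$ and $1\le x\le L-1$ the endpoint terms are negligible, and
\begin{equation}\label{Rrep}
R_K=K^{1-2j}k_1*(1_{[0,L]}\cN_K)+K^{-2j}k_2*(1_{[0,L]}P_Kf_1).
\end{equation}
The convolutions are in $(x,t)$, and $\|k_i(x,\cdot)\|_{L^1_t}\lesssim Ke^{-cK|x|}$. So they are bounded on all mixed Lebesgue spaces.

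\begin{lemma}[Maximal estimate]\label{maximal}
For $V\in\{v,w\}$ we have $\sum_{K'\le K}\|V_{K'}\|_{L^2_xL^\infty_t}\lesssim\fm_K$.
\end{lemma}

\head{Proof.}
By Bernstein's inequality and \eqref{S1}, the terms with $K'\le\mu_0$ contribute $O(\mu_0^{1/2}\Gamma^{1/2})$. So it suffices to bound a single term with frequency $K>\mu_0$ by $\lambda^{-\epsilon}\fm_K$. The function $Z_K$, and $w_K$ on the two end intervals of length one, contribute $O(\lambda^{1/2}\fb_K)$, which is acceptable.

At frequency $K$ the kernel of $e^{x\cA}$ is $O(K^m(K|x|)^{-1/2})$ by van der Corput's lemma. The $TT^*$ argument gives $\|e^{x\cA}H_K\|_{L^4_xL^\infty_t}\lesssim K^{j+1/4}\|H_K\|$, which is the maximal function estimate of \cite{KPV}. Tile $[1,L-1]$ by intervals of length comparable to $d=\min\{K,N^2\}$. On each, apply Duhamel's formula in $x$ and average over the starting point. Summing the squares gives
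\[
\|w_K\|_{L^2(1,L-1;L^\infty_t)}\lesssim K^j(K/d)^{\frac14}\big(\|w_K\|_{L^2_{x,t}}+d\|R_K\|_{L^2((1,L-1)\times\rr)}\big).
\]
We have $dK^{1-2j}\fb_K\lesssim1$. Hence \eqref{Rrep}, \eqref{S3}, \eqref{S1} and \eqref{crude} bound the bracket by $\Gamma^{1/2}K_\flat^{-j}$. \done

\section{Proof of the trilinear estimate}\label{s:tri}

Define the high frequency flux
\[
\fF(M)\doteq\sup_{x\ge0}\|w_{>M}(x)\|+\lambda^{-\delta}N^{-j}.
\]
By \eqref{param} and \eqref{crude}, $\eta+\Gamma^{-1/2}\lesssim\fF(M)\lesssim\Gamma^{1/2}$. Let $M\le N$ be dyadic with $M\sim N$. Constants may depend on $N/M$. We abbreviate $\fF=\fF(M/32)$. By \eqref{landau} and \eqref{S3}, for $K\ge M/2$,
\begin{equation}\label{hi}
\|v_{>K/4}(x)\|+\|w_K(x)\|+K^{-1}\|\p_xw_K(x)\|\lesssim\fF,\qquad\sum_{K\ge M/2}\|w_K(x)\|^2\lesssim\fF^2.
\end{equation}

\begin{theorem}[Trilinear estimate]\label{tri}
Let $a(\tau)$ be real, even and constant for $|\tau|\le M^m$, with $|a^{(k)}(\tau)|\lesssim_k(N+|\kappa|)^{-2j-km}$. Denote the multiplier by $a$ as well. Suppose that $\Theta(t)$ and each of its derivatives are $O(1)$, and that $\rho(x)$ has supremum and total variation $O(1)$. With $w^\circ=w_{\le M/2}$,
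\begin{equation}\label{triest}
\Big|\int_0^L\!\!\int_\rr\rho\,\Theta\,\big[(aw)_xw^2-a(0)w^\circ_x(w^\circ)^2\big]\,dt\,dx\Big|\lesssim\lambda^{-\delta}\fF^2.
\end{equation}
\end{theorem}

\head{Proof. Step 1: Decomposition.}
With a negligible error, replace $\Theta$ by its part with $|\tau|\le(\mu_0/8)^m$. In this proof $w_{\mu_0}$ means $w_{\le\mu_0}$. Decompose the three factors into frequencies $\mu_0\le\mu\le K\le K_1$. The terms with $K_1\le M/2$ cancel against the second part of the integrand. Each remaining triple contributes a bounded multiple of
\[
\mathcal C=\iint\rho\Theta\big[(aw_{K_1})_xw_Kw_\mu+w_{K_1}(aw_K)_xw_\mu+w_{K_1}w_K(aw_\mu)_x\big].
\]
This vanishes unless $K_1\le2K$, so $K\ge M/2$. Put $\mu_\sharp=\max\{\mu,N\}$. At frequencies $\ge\mu$ the multiplier $a$ has size $O(\mu_\sharp^{-2j})$.

For fixed $x$, by \eqref{S2} and \eqref{hi}, the sum of all the time integrals is at most a multiple of
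\[
\Big(\sum_{K\ge M/2}K^{1-2j}\fb_K+\sum_\mu\mu_\sharp^{-2j}\mu\fb_\mu\Big)\fF^2\lesssim N^{2-2j}\fF^2.
\]
This disposes of the two end intervals. So we assume that $\rho$ is supported in $[1,L-1]$, and integrate only over that interval.

\head{Step 2: Quartic terms.}
Let $\|b\|_{L^2_xL^\infty_t}\lesssim\fm_\mu$ and $\|b\|_{L^\infty}\lesssim\fb_\mu$. We claim that
\begin{align}
\iint\big(|R_{K_1}w_Kb|+|w_{K_1}R_Kb|\big)&\lesssim K^{1-2j}\fm_K\fm_\mu\fF^2,\label{Q1}\\
\iint|R_\mu w_{K_1}w_K|&\lesssim\mu^{1-2j}\fm_K^2\fF^2\qquad(\mu>\mu_0),\label{Q2}
\end{align}
also when the factors are translated independently in $t$.

For \eqref{Q1}, use \eqref{Rrep} and write
\[
\cN_K=P_K(\vartheta v_{\le K/4}v_{>K/4})+\tfrac12P_K(\vartheta v_{>K/4}^2).
\]
The first term has $L^2_{x,t}$ norm $O(\fm_K\fF)$, and $\|w_{K_1}b\|_{L^2_{x,t}}\lesssim\fF\fm_\mu$. The second has $L^\infty_xL^1_t$ norm $O(\fF^2)$, and $\|w_{K_1}b\|_{L^1_xL^\infty_t}\lesssim\fm_K\fm_\mu$. The term with $f_1$ gives $K^{-2j}\fF\fb_\mu$, which is smaller because $\fm_K\fF\gtrsim1$. The roles of $K$ and $K_1$ may be exchanged.

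For \eqref{Q2}, write $v^2=v_{\le4K}^2+2v_{\le K}v_{>4K}+H$. The first term has $L^1_xL^\infty_t$ norm $O(\fm_K^2)$, and we pair it with $\|w_{K_1}w_K\|_{L^\infty_xL^1_t}\lesssim\fF^2$. The second contributes negligibly to $\cN_\mu$. Both factors of $H$ have frequency $\gtrsim K$, so $\|H\|_{L^\infty_xL^1_t}\lesssim\fF^2$. We pair $H$ with $\|w_{K_1}w_K\|_{L^1_xL^\infty_t}\lesssim\fm_K^2$. Finally, $\|P_\mu f_1\|_{L^1_xL^\infty_t}\lesssim\mu^{m/2}\lesssim\mu\fm_K$.

\head{Step 3: Cancellation.}
In the third term of $\mathcal C$, integrate by parts in $x$. Then substitute $\p_xw_{K'}=\cA w_{K'}+R_{K'}$ for $K'=K,K_1$. The terms containing $R_{K'}$ are estimated by \eqref{Q1}. We obtain
\begin{equation}\label{Cest}
|\mathcal C|\lesssim\mu_\sharp^{-2j}\Big(\fb_\mu\int\|w_{K_1}\|\|w_K\|\,|d\rho|+K^{1-2j}\fm_K\fm_\mu\fF^2+|\mathcal T_1|+|\mathcal T_2|\Big).
\end{equation}
Here each $\mathcal T_i$ has the form
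\[
\mathcal T=\int\rho\;\Omega[w_{K_1},w_K,b]\,dx,\qquad
\Omega[H_1,H_2,H_3]\doteq\int_{\tau_1+\tau_2+\tau_3=0}\Omega\,\widehat H_1(\tau_1)\widehat H_2(\tau_2)\widehat H_3(\tau_3).
\]
With $\kappa_i=\kappa(\tau_i)$, the two cases are
\[
\Omega=\mu_\sharp^{2j}\big(a(\tau_1)\kappa_1+a(\tau_2)\kappa_2\big),\quad b=\Theta w_\mu,
\qquad\text{and}\qquad
\Omega=\kappa_1+\kappa_2,\quad b=\Theta\mu_\sharp^{2j}aw_\mu .
\]
The functions $a\kappa$ and $\kappa$ are odd, and $|\tau_1+\tau_2|=|\tau_3|\lesssim\mu^m$. By the mean value theorem, on a neighborhood of the frequency support,
\begin{equation}\label{symbol}
|\p_{\tau_2}^{k}\p_{\tau_3}^{l}\Omega|\lesssim\mu^mK^{-2j}\cdot K^{-mk}\mu^{-ml}.
\end{equation}
After a smooth localization, $\Omega$ is therefore the Fourier transform of a function with $L^1$ norm $O(\mu^mK^{-2j})$. So the form is an average of integrals of products of time translates. Since $\|b\|_{L^1_xL^\infty_t}\lesssim\Gamma^{1/2}\fm_\mu$, we get
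\begin{equation}\label{Ta}
|\mathcal T|\lesssim\mu^mK^{-2j}\Gamma^{\frac12}\fm_\mu\fF^2.
\end{equation}

\head{Step 4: Normal form in $x$.}
Let $\mu>\mu_0$, so that $|\tau_3|\sim\mu^m$. If $A\ge B$ are the two smallest of the $|\kappa_i|$, then by convexity
\[
|\kappa_1+\kappa_2+\kappa_3|=A+B-(A^m+B^m)^{1/m}\ge(2-2^{1/m})B\gtrsim\mu .
\]
Also, $\kappa_1+\kappa_2+\kappa_3$ obeys \eqref{symbol} with $\mu$ in place of $\mu^mK^{-2j}$. Hence $\widetilde\Omega=\Omega/(i(\kappa_1+\kappa_2+\kappa_3))$ obeys \eqref{symbol} with $(\mu/K)^{2j}$ in that place. With $R_b=\p_xb-\cA b$,
\[
\Omega[w_{K_1},w_K,b]=\p_x\widetilde\Omega[w_{K_1},w_K,b]-\widetilde\Omega[R_{K_1},w_K,b]-\widetilde\Omega[w_{K_1},R_K,b]-\widetilde\Omega[w_{K_1},w_K,R_b].
\]
Integrated against $\rho$, the first term is $O((\mu/K)^{2j}\fb_\mu\fF^2)$. The next two are estimated by \eqref{Q1}. The function $R_b$ is $\Theta$ times an average of translates of $R_\mu$, plus a commutator with $[\Theta,\cA]$. The first part is estimated by \eqref{Q2}. At frequency $\mu$ the kernel of $\cA$ has first moment $O(\mu^{-2j})$. So the commutator has $L^1_xL^\infty_t$ norm $O(\mu^{-2j}\Gamma^{1/2}\fm_\mu)$. Altogether,
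\begin{equation}\label{Tb}
|\mathcal T|\lesssim\big((\mu/K)^{2j}\fb_\mu+\mu K^{-2j}\fm_K^2\big)\fF^2.
\end{equation}

\head{Step 5: Summation.}
Note that $K\gtrsim\mu_\sharp$. We use \eqref{Tb} when $\mu>\mu_0$ and $K\le\mu_\sharp^2$, and \eqref{Ta} otherwise. By \eqref{hi}, the terms with $\fb_\mu$ in \eqref{Cest} and \eqref{Tb} sum to at most a multiple of $\sum_\mu\mu_\sharp^{-2j}\fb_\mu\fF^2\lesssim N^{1-2j}\fF^2$. For the other terms, put
\[
e_\mu=\lambda^{2\epsilon}\Gamma N^{1-4j}\cdot N/\mu_\sharp ,
\]
and sum over $K$ with $\mu$ fixed. Apart from the factor $\fF^2$, the results are as follows.
\begin{itemize}
\item The second term of \eqref{Cest} gives $\mu_\sharp^{1-4j}\fm_{\mu_\sharp}^2\lesssim e_\mu$. So does \eqref{Ta} for $K>\mu_\sharp^2$.
\item For $\mu=\mu_0$, \eqref{Ta} gives $\lambda^\epsilon\Gamma\mu_0^mN^{-4j}\le e_\mu$.
\item The second term of \eqref{Tb} gives $\lambda^{2\epsilon}\Gamma N^{-2j}\mu_\sharp^{1-2j}(\mu_\sharp/N)^2\log\mu_\sharp\lesssim e_\mu\log\mu_\sharp$.
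\end{itemize}
Since $\sum_\mu e_\mu\log\mu_\sharp\lesssim\lambda^{3\epsilon}\Gamma N^{1-4j}$, estimate \eqref{triest} follows from \eqref{param}. \done

\section{Proof of the a priori estimate}\label{s:apr}

We estimate in turn the high frequencies, the low frequencies, and the time that the solution spends near a given point.

\begin{lemma}[Flux estimate]\label{flux}
For dyadic $M\le N$ with $M\sim N$ we have $\fF(M)\lesssim\lambda^{-\delta}N^{-j}$.
\end{lemma}

\head{Proof.}
Keep the notation $\fF=\fF(M/32)$. Let $\widetilde\alpha_\zeta=(1-\chi_*(\tau/M^m))\alpha_\zeta$, and denote the $L^2_\tau$ norm by $\|\cdot\|$ as well. Put $A=\sup_{0\le x\le L}\|\widetilde\alpha_1(x)\|$. Integrate the growing modes in \eqref{modes} from $+\infty$. By \eqref{S3} and \eqref{crude}, their norms are at most a multiple of
\[
\sum_{K>M}\big(K^{-2j}\fb_K\fF+K^{-m}\Gamma^{-\frac12}\big)\lesssim\lambda^{-\delta}\fF .
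\]
The boundary conditions in \eqref{modes} form a Vandermonde system for the decaying modes at $x=0$. So the decaying modes are $O(A+\lambda^{-\delta}\fF)$. At $x=L$ their initial values have become negligible, and they are $O(\lambda^{-\delta}\fF)$. Lemma \ref{local} then gives $\|\widetilde\alpha_1(L)\|\lesssim\eta+\lambda^{-\delta}\fF$. In particular $A$ is finite, by \eqref{modes} and the convergence of $\sum K^{1-2j}\fb_K$.

A direct computation from \eqref{modes} gives
\[
\p_x\sum_\zeta\bar\zeta\,\alpha_\zeta\overline{\alpha_{\bar\zeta}}=-\frac2{m\kappa^{2j}}\re\big(\widehat\cN\,\overline{\p_x\widehat w}+\widehat f_1\overline{\widehat w}\big).
\]
Each term with $\zeta\ne1$ on the left contains a growing mode. Multiply by $(1-\chi_*(\tau/M^m))^2$ and integrate over $[x,L]\times\rr$. With $a=(1-\chi_*(\tau/M^m))^2\kappa^{-2j}$ we get
\[
A^2\lesssim\eta^2+\lambda^{-\delta}\fF(A+\fF)+\sup_x\Big|\int_x^L\!\!\int_\rr\big((aw)_x\cN+aw\cdot f_1\big)\Big|.
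\]
Write $2\cN=\vartheta w^2+\vartheta(v+w)Z$. The term with $\vartheta w^2$ is $O(\lambda^{-\delta}\fF^2)$ by Theorem \ref{tri}, because $a(0)=0$. By \eqref{S2} and \eqref{hi}, the term with $Z$ is at most a multiple of
\[
\sum_{K>M}K^{1-2j}\fb_K\,\fF\,\|Z\|_{L^1_xL^2_t}\lesssim\lambda N^{2-2j}\eta\,\fF\lesssim\lambda^{-\delta}\fF^2.
\]
The term with $f_1$ is $O(N^{-2j}\fF)=O(\lambda^{-\delta}\fF^2)$. Since $\widehat w=\sum\alpha_\zeta$, we conclude that
\[
\fF(M)^2\lesssim\lambda^{-2\delta}N^{-2j}+\lambda^{-\delta}\fF(M/32)^2.
\]
Iterate this inequality a number of times that depends only on $j$, and finish with $\fF\lesssim\Gamma^{1/2}$. \done

\medskip
Next we treat the low frequencies. The work done by the boundary data will be measured by
\[
D\doteq\sup_{I\subset[0,L]}\|\vartheta\bar w\|^2_{L^2(\rr;H^j(I))},\qquad\mathcal E\doteq\lambda^{-\delta}+\eta D^{\frac12}\log\lambda .
\]
These are finite by \eqref{H}.

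\begin{lemma}[Energy estimate]\label{energy}
Let $\Psi(t)\ge0$, and suppose that $\Psi$ and each of its derivatives are $O(1)$. Let $\rho_0=1$, or $\rho_0(x)=\int_{-\infty}^{x-x_0}\operatorname{sech}x'\,dx'$ with $0\le x_0\le L$. Then, with integrals over $[0,L-1]\times\rr$,
\begin{equation}\label{EI}
\iint(2\Gamma^{-1}\Psi-\Psi')\rho_0\bar w^2+\iint\Psi\rho_0'(\p_x^j\bar w)^2\le C\iint\Psi\rho_0'\bar w^2+C\mathcal E.
\end{equation}
\end{lemma}

\head{Proof.}
Let $\rho=\rho_0\chi$, where $\chi=1$ on $[0,L-1]$ and $\chi=0$ near $L$. Apply $P$ to \eqref{red}, multiply by $\Psi\rho\bar w$ and integrate. Since $\bar w$ has zero boundary values, the dispersive term gives, for each $t$,
\[
\Psi\Big[\tfrac12\rho(0)(\p_x^j\bar w(0))^2+\tfrac m2\int\rho'(\p_x^j\bar w)^2+\sum_{k<j}\int\rho_k\,\p_x^k\bar w\,\p_x^j\bar w\Big].
\]
Here the $\rho_k$ are multiples of derivatives of $\rho$ of order at least two, and the boundary term has the good sign. The term with $f$ is $O(\eta)$. We claim that the nonlinear term satisfies
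\begin{equation}\label{NL}
\iint\Psi(\rho\bar w)_xP\cN=\tfrac13\iint\Psi\vartheta\rho'\bar w^3+O(\mathcal E).
\end{equation}
This implies the lemma. Indeed, the contributions from $[L-1,L]$ are $O(\lambda^{-\delta})$ by Lemma \ref{local}. On the other unit intervals, $|\rho_k|\lesssim\rho_0'$ and $\rho_0'$ is comparable to a constant. There the first bound in \eqref{H} and interpolation give, for any $c>0$,
\[
\int_I\Big(|\bar w|^3+\sum_{k<j}|\p_x^k\bar w\,\p_x^j\bar w|\Big)\le c\int_I(\p_x^j\bar w)^2+C_c\int_I\bar w^2.
\]

To prove \eqref{NL}, write $\cN=\frac12\vartheta w^2+\vartheta(wZ+\frac12Z^2)$. By Lemma \ref{flux} and \eqref{hi}, at frequencies comparable to $N$ the functions $w$ and $N^{-1}w_x$ have $L^2_t$ norm $O(N^{-j})$.

\head{The term with $w^2$.} It equals
\[
\tfrac12\iint\rho'\Psi\bar w\,P(\vartheta w^2)+\tfrac12\iint\rho\,\vartheta\,P(\Psi\bar w_x)\,w^2.
\]
The commutator $[P,\Psi]\bar w_x$ has frequency comparable to $N$ and $L^2_t$ norm $O(N^{-m}N^{1-j})$. By \eqref{S3} it contributes $O(\Gamma N^{1-4j})$. So in the second integral we may replace $P(\Psi\bar w_x)$ by $\Psi(P^2w)_x$. Apply Theorem \ref{tri} with $M=N$, $a=N^{-2j}P^2$ and $\Theta=\Psi\vartheta$. The second term becomes
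\[
-\tfrac16\iint\rho'\Psi\vartheta(w^\circ)^3+O(\lambda^{-\delta}).
\]
For fixed $x$, the time integrals of $\Psi\bar wP(\vartheta w^2)$, $\Psi\vartheta(w^\circ)^3$ and $\Psi\vartheta\bar w^3$ differ by $O(N^{1-2j})$. Indeed, the terms with three frequencies $\ll N$ agree. Every other non-negligible term has two factors of frequency $\gtrsim N$, and its third factor can be taken in $L^\infty$ with norm $O(\fb_N)$. As $\frac12-\frac16=\frac13$, we obtain the main term in \eqref{NL}.

\head{The terms with $Z$.}
Let $H=\Psi(\rho\bar w)_x$. Then $\|H\|_{L^\infty}\lesssim N^2$ and $\|(PH-H)(x)\|\lesssim N^{1-j}$. Also $\|\bar w\|_{L^\infty}\lesssim N$ and $\|Z\|_{L^1_xL^2_t}\lesssim\eta\lambda$. Hence, up to an error $O(\lambda N^{2-j}\eta)=O(\lambda^{-\delta})$,
\[
\iint PH\cdot\vartheta(wZ+\tfrac12Z^2)\quad\text{equals}\quad\iint H\vartheta\bar wZ=\tfrac12\iint\Psi\vartheta(\rho'Z-\rho Z_x)\bar w^2.
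\]
By the first bound in \eqref{H},
\[
\|\vartheta\bar w^2\|_{L^2(I\times\rr)}\le\|\vartheta\bar w\|_{L^2(\rr;L^\infty(I))}\lesssim D^{\frac12}.
\]
On $I=[0,1]$ the same holds for $\vartheta\bar w^2/x$, because $|\bar w|/x\le\|\bar w_x\|_{L^\infty(I)}$. Summing over $I$ with the help of \eqref{Zf}, we bound the last integral by $\eta D^{1/2}\log\lambda$. \done

\medskip
The bound $D\lesssim\Gamma$ from \eqref{H} is too weak to make $\mathcal E$ small. The next lemma supplies the necessary gain.

\begin{lemma}[Virial estimate]\label{virial}
We have $D\lesssim\Gamma^{\frac12+\frac1{6j}}$, and consequently $\mathcal E\lesssim\lambda^{-\delta}$.
\end{lemma}

\head{Proof.}
Let $d=\Gamma^{1/(6j)}$ and $d_1=\Gamma^{2/3}$. Take $\chi_0\in C_c^\infty(-1,2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[0,1]$. We make one of two choices:
\[
x_1=0,\quad\beta(x)=x_+^j\chi_0(x)^{4j},\qquad\text{or}\qquad d\le x_1\le L,\quad\beta=\chi_0^{4j}.
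\]
In both cases $(\beta^{(2j)})^2\lesssim\beta$ away from $0$. Let $\varphi_1(x)=d^{-1}\int_0^x\beta((x'-x_1)/d)\,dx'$. Let $\varphi$ be $\varphi_1$ times a cutoff at scale $d_1$ that equals $1$ for $x\le x_1+d_1$ and $0$ for $x\ge x_1+2d_1$. Since $\varphi$ vanishes to order $j+1$ at $0$, testing \eqref{red} with $\vartheta\varphi$ produces no boundary terms:
\[
\tfrac12\iint\vartheta^2\varphi'v^2=\iint\big[(\Gamma^{-1}\vartheta-\vartheta')\varphi w+(-1)^j\vartheta\varphi^{(m)}w-\vartheta\varphi f\big].
\]
The support of $\vartheta$ has length $O(\Gamma)$, and $|\vartheta'|\lesssim\Gamma^{-1}$. The $L^2$ norms of $v$ and $w$ on $[0,2L]\times\rr$ are $O(\Gamma^{1/2})$. So the first and last terms on the right are $O(d_1^{1/2})$. The terms in which the cutoff is differentiated, on either side, are $O(\Gamma/d_1)$. Finally, writing $w=v-Z$,
\[
\iint\vartheta|\varphi_1^{(m)}w|\le\tfrac14\iint\vartheta^2\varphi_1'v^2+C\Gamma d^{-4j}+C\eta\Gamma^{\frac12}d^{-2j}.
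\]
All the errors are $O(\Gamma^{1/3})$. Therefore
\[
\iint\vartheta^2\beta\Big(\frac{x-x_1}d\Big)v^2\lesssim d\,\Gamma^{\frac13}.
\]
Recall that $\|v(x)-\bar w(x)\|\lesssim N^{-j}$. For $0<c<1$ and every $I\subset[0,L]$ we deduce
\[
\int_{I\cap\{x>c\}}\int_\rr\vartheta^2\bar w^2\lesssim c^{-j}d^{j+1}\Gamma^{\frac13}=c^{-j}\Gamma^{\frac12+\frac1{6j}}.
\]
On $0<x<c$, Poincar\'e's inequality bounds the same integral by $c^2D$.

Now use \eqref{EI} with $\Psi=\vartheta^2$ and arbitrary $x_0$. The term with $\Psi'$ is $O(1)$ by \eqref{crude}. Using Lemma \ref{local} near $L$, we find
\[
D\lesssim c^{-j}\Gamma^{\frac12+\frac1{6j}}+c^2D+\eta D^{\frac12}\log\lambda .
\]
A small fixed $c$ gives the bound on $D$. It follows that
\[
\eta D^{\frac12}\lesssim\lambda^{\frac{11}{12}+\frac1{12j}-\frac j2}\le\lambda^{-\frac1{24}},
\]
which proves the bound on $\mathcal E$. \done

\head{Proof of Proposition \ref{boot}.}
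The last two bounds in \eqref{H} are improved by Lemmas \ref{flux} and \ref{local}. Lemma \ref{local} also improves the second and third bounds on $x\ge L/2$. On $[0,L-1]$ we apply \eqref{EI}, now with $\mathcal E\lesssim\lambda^{-\delta}$.

First take $\rho_0=1$. The choice $\Psi=1$, and a nonincreasing $\Psi$ with $-\Psi'\ge1$ on $J$, give respectively
\[
\|\bar w\|_{L^2_{x,t}}^2\lesssim\lambda^{-\delta}\Gamma,\qquad\|\bar w\|^2_{L^2([0,L]\times J)}\lesssim\lambda^{-\delta}.
\]
Next take the second choice of $\rho_0$, with $x_0\in I$, and a bump function $\Psi$ equal to $1$ on $J$. This gives $\|\bar w\|^2_{L^2(J;H^j(I))}\lesssim\lambda^{-\delta}$. Taking $\Psi=1$ and summing over integers $0\le x_0\le L$ gives $\|\bar w\|^2_{L^2(\rr;H^j(0,L))}\lesssim\lambda^{-\delta}\Gamma$.

It remains to improve the first bound. Let $\chi\ge0$ equal $1$ on $I$ and be supported in an interval $I'\subset[0,\infty)$ of length at most $3$. The computation in Lemma \ref{energy}, at a fixed time, gives
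\[
\frac d{dt}\int\chi\bar w^2\le C\|\bar w\|_{H^j(I')}\big(\|\bar w\|_{H^j(I')}+\|P\cN\|_{L^1(I')}+\|Pf\|_{L^2(I')}\big).
\]
Integrate from $t'$ to $t$ and average over $t-1<t'<t$. By Lemmas \ref{size} and \ref{local} and the bounds just proved, $\|\bar w(t)\|_{L^2(I)}^2\lesssim\lambda^{-\delta/2}$. Thus each bound in \eqref{H} holds with an extra factor $O(\lambda^{-\delta/4})$. \done

\head{Proof of Theorem \ref{apriori}.}
Fix $\lambda$ as in Proposition \ref{boot}. The left-hand sides in \eqref{H} vanish at $\sigma=0$. They are continuous in $\sigma$, by the continuity of $w$ in $L^\infty_xL^2_t$ and \eqref{landau} applied to differences. Hence \eqref{H} holds for all $\sigma\le\sigma_0$. Now \eqref{ydecay} bounds $y_\sigma$ in $\cW$. \done

\section{Global well-posedness -- Proof of Theorems \ref{main} and \ref{sharp}}\label{s:gwp}

\head{Existence.}
The right-hand side of \eqref{inteq} is a continuous polynomial in $(\sigma,U_\sigma,h_\sigma,y)$ with values in $\cW$. The derivative in $y$ of the equation is
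\[
y'\mapsto y'-S[0,0;\vartheta_0(U_\sigma+y)y'].
\]
By Lemma \ref{volterra} with $\lambda=1$, this map is invertible on $\cW$, and the inverse is bounded in terms of $\|y\|_\cW$. By the analytic implicit function theorem, a solution at one value of $\sigma$ extends analytically over a step whose length depends only on an upper bound for $\|y\|_\cW$. Start from $y_0=0$. Theorem \ref{apriori} allows us to reach $\sigma=1$ in finitely many steps. The same argument shows that, for fixed $w_0$, the solution $y_1$ depends analytically on $(\phi,g)$ near the given pair.

\head{Regularity.}
Suppose that $e^xy\in C_b([0,\infty);H^{r'}(0,T+1))$, where $0\le r'\le r$. By Sobolev's inequality, $F=\vartheta_0(Uy+\frac12y^2)$ satisfies $e^xF\in L^\infty_xL^q_t$ with $1/q=\max\{1-2r',\frac12\}$. Since $(2j-1)/m\ge\frac35$, condition \eqref{adm} holds with $r$ replaced by $r''=\min\{r,r'+\frac1{20}\}$. So \eqref{L2}, \eqref{L3} and \eqref{test}, with $\gamma$ large, improve $r'$ to $r''$. After finitely many steps $r'=r$, and Theorem \ref{linthm} gives $y\in\cX^s_T$. Each step is a continuous polynomial map, so the dependence on the data and on $\sigma$ is analytic in $\cX^s_T$. Thus $u_\sigma=U_\sigma+y_\sigma\in\cX^s_T$ solves \eqref{ibvp} with data $\sigma(u_0,g)$.

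\head{The solution map and uniqueness.}
Expand $u_\sigma=\sum_{n\ge1}\sigma^nu^{(n)}$ near $\sigma=0$. Then $u^{(1)}$ solves \eqref{lin} with data $(u_0,g)$ and $F=0$. For $n\ge2$, $u^{(n)}$ solves \eqref{lin} with zero data and $F=\frac12\sum_{0<k<n}u^{(k)}u^{(n-k)}$. By the uniqueness in Theorem \ref{linthm}, these coefficients are determined by the data. By analytic continuation along $[0,1]$, so is $u_1$.

Hence $\Phi(u_0,g)\doteq u_1$ does not depend on the choice of $\phi$, $w_0$ or $\vartheta_0$. It is analytic near every point, because nearby initial data can be absorbed into $\phi$ by a bounded extension operator. The same argument proves (a). For (b), the difference $y=u'-u$ satisfies $y=S[0,0;\frac12(u+u')y]$ by Theorem \ref{linthm}, so it vanishes by Lemma \ref{volterra}. For (c), take $\phi=0$ and $w_0=u_0$. This proves Theorem \ref{main}. \done

\head{Proof of Theorem \ref{sharp}.}
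Let $0\le\varphi\in C_c^\infty(\rr^+)$ be nonzero, and put $u_{0,K}=\varepsilon K^j\varphi(x)\cos Kx$. These data have norm $O(\varepsilon)$ in $H^{-j}$ and tend to $0$ in $H^s$ for every $s<-j$. Let $u_K=\Phi(u_{0,K},0)$ and $z_K=S[u_{0,K},0;0]$. For small $\varepsilon$, analyticity at $0$ gives $z_K=O(\varepsilon)$ and $u_K-z_K=O(\varepsilon^2)$ in $L^\infty_xL^2_t$.

The function $z_K$ is $W(t)u_{0,K}$ minus a term $S[0,g_K;0]$. By \eqref{kato}, $g_K$ tends to $0$ in Sobolev spaces of slightly lower order than those of $\mathcal D^{-j}_T$. The exponential factor in \eqref{Ebound} then makes $S[0,g_K;0]$ tend to $0$ in $L^2(\operatorname{supp}\varphi\times(0,T))$. By Plancherel's theorem in $t$,
\[
W(t)u_{0,K}=\varepsilon K^j\varphi(x+mK^{2j}t)\cos(Kx+K^mt)+o(1)
\]
in $L^2(0,T)$, locally uniformly in $x$. Let $\chi(t)$ be smooth with $\chi(0)=1$ and $\chi=0$ near $T$. Then
\[
\int_0^T\!\!\int_0^\infty\varphi'\chi\,u_K^2\,dx\,dt=\frac{\varepsilon^2}{2m}\int\varphi^3\,dx+O(\varepsilon^3)+o(1).
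\]
Fix $\varepsilon$ so small that the right-hand side stays away from $0$. If $u_K\to0$ in distributions, then $u_K\to0$ weakly in $L^2(\operatorname{supp}\varphi\times(0,T))$. Testing the equation with $\varphi\chi$ would then show that the left-hand side tends to $0$. This is a contradiction. \done

\end{document}
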